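\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[The KFP equation for weakly confined lattices]
{The Kinetic Fokker-Planck Equation for Weakly Confined Lattices:
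Spectral Gap and Sharp Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the kinetic Fokker-Planck equation for a lattice of particles, each held by
the weak potential $\la x\ra^\gamma$, $0<\gamma<1$, and tied to its neighbours by
springs. One such particle has no spectral gap and relaxes like
$\exp(-ct^{\gamma/(2-\gamma)})$. We prove that on $\Z^n$ the exponent becomes
$\min\{1,\frac n2+\frac{\gamma}{2-\gamma}\}$, whatever the strength of the springs.
In particular the infinite system has a spectral gap if and only if $n\ge2$ or
$\gamma\ge 2/3$. We also describe the crossover in finite volume, and we compute the
relaxation time, up to constants, on every graph of polynomial growth.
\end{abstract}

\maketitle

\noindent{\small 35Q84 Fokker-Planck equations; 35B40 Asymptotic behavior of solutions;
82C31 Stochastic methods in time-dependent statistical mechanics.}

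\tableofcontents

\section{Introduction}

This paper is about the long time behaviour of the kinetic Fokker-Planck (KFP) equation
\begin{equation}\label{kfp}
\partial_t f=-v\cdot\nabla_xf+\nabla H(x)\cdot\nabla_vf+\Delta_vf+\dv_v(vf)
\end{equation}
for many interacting particles under weak confinement. Here $x=(x_i)_{i\in\Lambda}$ and
$v=(v_i)_{i\in\Lambda}$, with $x_i,v_i\in\R^d$, and
\[
H(x)=\sum_{i\in\Lambda}V(x_i)+\sum_{\{i,j\}\ \mathrm{edge}}U(x_i-x_j).
\]
The edges are those of a finite connected graph with vertex set
$\Lambda\cup\partial\Lambda$. The boundary $\partial\Lambda$ may be empty, and $x_i=0$
on it. We write $N=|\Lambda|$, we denote by $|i-j|$ the graph distance, and we assume
that balls satisfy
\begin{equation}\label{growth}
|B(i,r)|\le A(1+r)^n,\qquad r\ge0 .
\end{equation}

Fix $\gamma\in(0,1)$ and let $\la x\ra^2=1+|x|^2$. The potentials are of one of two kinds.
\begin{itemize}
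\item[(A)] $d\ge1$, $V(x)=\beta\la x\ra^\gamma$ and $U(x)=\frac J2|x|^2$, with arbitrary
$\beta,J>0$.
\item[(B)] $d=1$, and $V,U$ are any smooth even functions such that
\end{itemize}
\begin{equation}\label{hyp}
\begin{gathered}
x\cdot\nabla V\ge c|x|^2\la x\ra^{\gamma-2},\qquad |\nabla V|\le C\la x\ra^{\gamma-1},\\
|\nabla^2V|\le C\la x\ra^{\gamma-2},\qquad c\le\nabla^2U\le C .
\end{gathered}
\end{equation}
The bounds \eqref{hyp} hold in case (A) as well. Throughout, $c$ and $C$ are positive
constants that depend only on $d,n,A,\gamma,V,U$. They never depend on $N$, nor on the
graph in any other way. We write $a\asymp b$ for $cb\le a\le Cb$.

We begin with some basic facts. The steady state of \eqref{kfp} is the probability
density $G=Z^{-1}e^{-H(x)-|v|^2/2}$, whose position marginal we call $\mu$. Let $P_t$ be
the Markov semigroup of the Langevin equation
\begin{equation}\label{sde}
dx_i=v_i\,dt,\qquad dv_i=-\nabla_iH(x)\,dt-v_i\,dt+\sqrt2\,dB_i ,
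\end{equation}
let $\|\cdot\|_p$ be the $L^p$ norm for the measure $G$, and let $G(h)=\int h\,G$. The
solution of \eqref{kfp} with datum $G(x,v)h(x,-v)$ is $f(t,x,v)=G(x,v)P_th(x,-v)$, and
\[
\int|f(t)-G(h)G|^2\,G^{-1}\,dx\,dv=\|P_th-G(h)\|_2^2 .
\]
For a single particle the Poincar\'e inequality fails, and Cao \cite{C} proved decay like
$e^{-ct^\sigma}$ for data in a smaller space, where
\[
\sigma:=\frac{\gamma}{2-\gamma}\in(0,1).
\]
On a finite graph without boundary the Poincar\'e inequality fails too, since the centre
of mass feels only the weak force.

Our main result is that the thermodynamic limit can restore a spectral gap. On
$\Lambda=\Z^n$ we let $P_t$ be the semigroup of the infinite system \eqref{sde}, and we
let $G$ be any limit point of the steady states on the tori $(\Z/L\Z)^n$ as
$L\to\infty$. Both are constructed in Section \ref{S6}. We denote by $x_0^1$ the first
coordinate of the particle at the origin.

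\begin{theo}\label{T1}
Let $\Lambda=\Z^n$.

(1) If $n\ge2$, or if $n=1$ and $\gamma\ge2/3$, then for all $h\in L^2(G)$ and $t\ge0$,
\[
\|P_th-G(h)\|_2\le Ce^{-ct}\|h\|_2 .
\]

(2) If $n=1$ and $\gamma<2/3$, so that $\frac12+\sigma<1$, then for $t\ge1$ and every
Lipschitz function $h$ of the positions and velocities of $k$ particles,
\[
\|P_th-G(h)\|_2\le Ck\Lip(h)\,e^{-ct^{\frac12+\sigma}},\qquad\text{while}\qquad
\|P_tx_0^1\|_2\ge e^{-Ct^{\frac12+\sigma}} .
\]
\end{theo}

The next theorem connects these rates with the rate for one particle.

\begin{theo}\label{T2}
Let $\Lambda=(\Z/L\Z)^n$, $N=L^n\ge1$, and
$\Phi_N(t)=\min\{t,\ t^{\frac n2+\sigma},\ Nt^\sigma\}$. For all $t\ge1$ the following hold.

(1) For every $h\in L^4(G)$ we have
$\|P_th-G(h)\|_2\le C\sqrt N\,e^{-c\Phi_N(t)}\|h\|_4$. For every Lipschitz function $h$
of $k$ particles,
\[
\|P_th-G(h)\|_2\le Ck\Lip(h)\,e^{-c\Phi_N(t)} .
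\]

(2) We have $\|P_tx_0^1\|_2\ge\exp\big(-C\min\{t^{\frac n2+\sigma},Nt^\sigma\}\big)$.
So the order of $\Phi_N(t)$ is optimal whenever $\Phi_N(t)<t$.
\end{theo}

On a general graph the answer is given by a Green function. Functions
$\varphi\in\R^\Lambda$ are always extended by $0$ to $\partial\Lambda$. Let $Q$ be the
matrix of the quadratic form $Q(\varphi)=\sum_{\{i,j\}}(\varphi_i-\varphi_j)^2$, and set
\[
\cR(\ell)=\max_{i\in\Lambda}\,(Q+\ell^{-2})^{-1}_{ii},\qquad
\tau=\inf\big\{t>0:\ \|P_th-G(h)\|_2\le\tfrac12\|h\|_2\ \text{ for all }h\big\}.
\]

\begin{theo}\label{T3}
On every finite graph satisfying \eqref{growth},
\[
\tau\asymp\Theta:=\sup_{\ell\ge1}\ \ell^{-2\sigma}\cR(\ell).
\]
For the box $\{1,\dots,L\}^n$ with fixed boundary, this gives $\tau\asymp1$ if $n\ge2$
or $\gamma\ge2/3$, and $\tau\asymp L^{\frac{2-3\gamma}{2-\gamma}}$ otherwise.
\end{theo}

\begin{rem}
We assume neither high temperature, nor weak coupling, nor any mixing condition. For
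$N=1$, Theorem \ref{T2} gives the rate of \cite{C}. In case (1) of Theorem \ref{T1}, a
torus relaxes exponentially up to times of order $N^{1/(1-\sigma)}$, and only then does
the exponent $\sigma$ appear.
\end{rem}

\begin{rem}
Sub-exponential rates in fixed dimension were obtained in \cite{RW,KMN} for the
overdamped equation, and in \cite{BCG,DFG,C,HW,GW,BDZ,BSWW} for the KFP equation. They
rest on Lyapunov functions or on weak or weighted Poincar\'e inequalities, and weak
Poincar\'e inequalities do not tensorise \cite{BCR}. The exponential estimates of
\cite{V,DMS,CLW,FLL} take a Poincar\'e inequality as a hypothesis. For lattices of
unbounded spins, the classical proofs of a uniform inequality require strong confinement
\cite{Ze,BH}.
\end{rem}

\begin{rem}
The closest results that we know are those of Bobkov and Zegarlinski \cite{BZ} and of
Roberto \cite{R}. They treat the overdamped dynamics on $\Z^n$ with heavy-tailed spins
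and a bounded interaction, under a strong mixing condition, and \cite{R} obtains the
one-particle exponent $\sigma$ in every dimension. Springs change this exponent. To our
knowledge, the spectral gap and the threshold $2/3$ are new for the overdamped dynamics
as well, whose gap follows directly from Theorem \ref{T31}. Setting formally $\gamma=0$
and $n=1$ gives the exponent $1/2$ and the relaxation time $L$ suggested by droplet
arguments for Ising models and pinned polymers \cite{HF,CMT}. Bounded and logarithmic
potentials are not covered here.
\end{rem}

We now describe the ideas of the proof. A particle at distance $R$ from the origin needs
a time $t\sim R^{2-\gamma}$ to come back. In a lattice the springs pull it back sooner,
unless all the particles within distance $\sqrt t$ are displaced with it. Such a droplet
has energy of order $t^{n/2}R^\gamma=t^{n/2+\sigma}$. This explains the exponent and
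leads to the lower bounds.

For the upper bounds we must show that nothing is slower than droplets. We first write
$\mu$ as a mixture of log-concave measures, and obtain
\begin{equation}\label{crude}
\Var_\mu F\le C\sum_{i\in\Lambda}\int\la x_i\ra^{2-\gamma}|\nabla_iF|^2\,d\mu .
\end{equation}
The constant is independent of $N$, but the weight is far too large. The main new step
is to lower it. We join $\la x\ra^{2-\gamma}$ to the desired weight by a family
$a_\theta$, $1\le\theta<\infty$, such that $a_\theta$ and $a_{2\theta}$ differ
essentially only for large $|x|$. A Hardy inequality, local in the lattice, shows that
the gradient of a function with low spectrum has little mass in that region. As a result
the spectral gaps for $a_\theta$ and $a_{2\theta}$ have ratio $1+O(\theta^{-\gamma/4})$,
and the product of these ratios over dyadic $\theta$ converges. We then pass to the
kinetic equation with the modified $L^2$ norm of \cite{DMS}, as \cite{C,GW} do under
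weak confinement in fixed dimension.

The paper is organised as follows. Section \ref{S2} contains \eqref{crude} and a tail
estimate for $\mu$. In Section \ref{S3} we lower the weight. Section \ref{S4} gives the
decay estimates for $P_t$, and Section \ref{S5} the lower bounds. The three theorems are
proved in Section \ref{S6}.

\section{Gaussian mixtures: a first Poincar\'e inequality and a tail estimate}\label{S2}

We fix some notation for the whole paper. The symbols $\E$, $\Var$, $\Cov$ refer to
$\mu$ unless another law is indicated. We write $y_i=\la x_i\ra$, so that $y_i=1$ on
$\partial\Lambda$. The adjoint of $\nabla$ in $L^2(\mu)$ is
$\nabla^*X=X\cdot\nabla H-\dv X$.

If $a$ is smooth and $0<a(y)\le Cy^2$, the metric $\sum a(y_i)^{-1}|dx_i|^2$ is complete.
So the operator $\sum_i\nabla_i^*a(y_i)\nabla_i$ is essentially self-adjoint on
$C_c^\infty$, and its form domain contains every locally Lipschitz $F\in L^2(\mu)$ of
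finite energy \cite[Ch.~3]{BGL}. We may therefore prove inequalities for such forms on
$C_c^\infty$.

We use the Brascamp-Lieb inequality \cite{BL} in the form of \cite[Cor.~8]{BK}. If
$\nu\propto e^{-\la x,Mx\ra/2-\Psi(x)}dx$, with $M$ positive definite and $\Psi$ convex
with values in $\R\cup\{+\infty\}$, then
\begin{equation}\label{BL}
\Var_\nu F\le\int\la\nabla F,M^{-1}\nabla F\ra\,d\nu .
\end{equation}

The number $\cR(\ell)$ is the best constant in
$\max_i\varphi_i^2\le\cR(\ell)(Q(\varphi)+\ell^{-2}|\varphi|^2)$. It is nondecreasing,
$\ell^{-2}\cR(\ell)$ is nonincreasing and at most $1$, and $\cR(1)\ge c$ because degrees
are bounded. Applying this inequality to $\varphi_k(1-|k-j|/\ell)_+$, we get for
$j\in\Lambda$ and $\ell\ge1$
\begin{equation}\label{local}
\varphi_j^2\le C\cR(\ell)\Big(\sum_{\{k,l\}\subset B(j,\ell)}(\varphi_k-\varphi_l)^2
+\ell^{-2}\sum_{k\in B(j,\ell)}\varphi_k^2\Big),
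\end{equation}
where the first sum is over edges. Finally, for $R\ge1$ we set
\[
I(R)=R^2/\cR(R^{1-\gamma/2}).
\]
Then $R^{-\gamma}I(R)$ is nondecreasing and at least $1$.

\begin{theo}\label{T21}
(1) Inequality \eqref{crude} holds for all locally Lipschitz $F\in L^2(\mu)$.

(2) For all $o\in\Lambda$ and $R\ge1$ we have $\mu(y_o>R)\le Ce^{-cI(R)}$. In particular
each moment of $y_o$ is bounded uniformly in $\Lambda$.
\end{theo}

\begin{rem}
The tools of this section come from earlier work. Log-concavity in the logarithms of the
mixing variables was used for gradient fields by Brydges and Spencer \cite{BS}, and with
stable laws by Ye \cite{Ye}. The use of Gaussian mixtures for odd functions is due to
Barthe and Klartag \cite{BK}. Splitting off a monotone part of the potential appears in
\cite{Se,BCS}.
\end{rem}

\begin{lem}\label{L21}
For every $\beta>0$ there is a smooth function $W$ with $\kappa:=\inf W''>0$ such that
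\[
e^{-\beta\la x\ra^\gamma}=\int_\R e^{-m|x|^2/2-W(s)}\,ds,\qquad m=e^s .
\]
Moreover, under the law of $s$ proportional to the integrand, the mean of $1/m$ is at
most $C_\beta\la x\ra^{2-\gamma}$.
\end{lem}

\begin{proof}
Let $\alpha=\gamma/2$. Let $Z_\alpha$ be the positive stable variable with Laplace
transform $e^{-\lambda^\alpha}$, and let $p$ be the density of $\log Z_\alpha$. Taking
$\lambda=\beta^{1/\alpha}\la x\ra^2$ gives the formula with
\[
W(s)=\tfrac12e^s-\log p(s-s_0),\qquad s_0=\log(2\beta^{1/\alpha}).
\]
By a theorem of Simon \cite{Si}, $p$ is log-concave when $\alpha\le1/2$. Hence
$W''\ge e^s/2$, and it remains to bound $W''$ from below near $-\infty$.

Put $\varrho=\alpha/(1-\alpha)$ and $r=e^{-\varrho s}$. Kanter's formula (\cite{K}, see
also \cite[Sec.~1]{Si}) reads
\[
p(s)=\frac{\varrho r}{\pi}\int_0^\pi\omega e^{-r\omega}\,du,\qquad
\omega(u)^{1-\alpha}=\frac{\sin^\alpha(\alpha u)\,\sin^{1-\alpha}((1-\alpha)u)}{\sin u}.
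\]
The Taylor series of $-\log(\sin u/u)$ in $u^2$ has positive coefficients. So $\omega$
increases on $(0,\pi)$, $\omega(0)>0$, and $\omega(u)-\omega(0)\sim cu^2$ near $0$. With
mean and variance taken for the law proportional to $\omega e^{-r\omega}du$,
\[
-(\log p)''(s)=\varrho^2\big(r\,\E_r\omega-r^2\Var_r\omega\big).
\]
As $r\to\infty$, Laplace's method gives $\Var_r\omega=O(r^{-2})$, while
$\E_r\omega\ge\omega(0)$. Thus $W''(s)\to+\infty$ as $s\to-\infty$, and $\kappa>0$.

Since $m^{-1}e^{-m|x|^2/2}=\int_{|x|}^\infty ue^{-mu^2/2}du$, the mean of $1/m$ equals
$e^{\beta\la x\ra^\gamma}\int_{|x|}^\infty ue^{-\beta\la u\ra^\gamma}du$. This is at most
$C_\beta\la x\ra^{2-\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T21}]
\emph{Step 1. Part (1) in case (A).} Apply Lemma \ref{L21} at every site. Then $\mu$ is
the marginal of a law of $(x,s)$, to which expectations refer in this step. Given $s$,
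the $d$ components of $x$ are independent centred Gaussian fields with covariance
\[
\Gamma=(JQ+\diag m)^{-1}\le\diag(1/m),\qquad m_i=e^{s_i}.
\]
The law of $s$ is proportional to
$\exp\big(-\sum W(s_i)-\frac d2\log\det(JQ+\diag m)\big)$. The determinant is a sum of
terms $\exp(\sum_{i\in\Delta}s_i)$, $\Delta\subset\Lambda$, whose coefficients are
principal minors of $JQ$ and hence nonnegative. So its logarithm is convex, and by
\eqref{BL} the law of $s$ satisfies a Poincar\'e inequality with constant $1/\kappa$.

Let $F\in C_c^\infty$ and $\bar F(s)=\E[F\mid s]$. Gaussian integration by parts gives
\[
\partial_{s_i}\bar F=-\frac{m_i}2\Cov(F,|x_i|^2\mid s)
=-\frac{m_i}2\,\E[x_i\cdot(\Gamma\nabla F)_i\mid s].
\]
We have $m_i\E[|x_i|^2\mid s]=d\,m_i\Gamma_{ii}\le d$ and $\Gamma(\diag m)\Gamma\le\Gamma$.
By the Cauchy-Schwarz inequality,
\[
|\nabla_s\bar F|^2\le\frac d4\sum_im_i\E\big[|(\Gamma\nabla F)_i|^2\mid s\big]
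\le\frac d4\,\E\big[\la\nabla F,\Gamma\nabla F\ra\mid s\big].
\]
Using \eqref{BL} for the conditional variance, we obtain
\[
\Var F=\E\Var(F\mid s)+\Var\bar F
\le\Big(1+\frac d{4\kappa}\Big)\sum_i\E\frac{|\nabla_iF|^2}{m_i}.
\]
Since $\E[1/m_i\mid x]\le Cy_i^{2-\gamma}$ by Lemma \ref{L21}, this proves \eqref{crude}.

\smallskip
\emph{Step 2. Part (1) in case (B).} By \eqref{hyp} we can choose $\beta>0$ such that
$V-\beta\la x\ra^\gamma$ increases to infinity with $|x|$. Then
$e^{-V+\beta\la x\ra^\gamma}$ is a mixture of the indicator functions $\one_{|x|\le r}$.
Together with Lemma \ref{L21}, this writes $\mu$ as a mixture, over $(s,r)$, of the even
probability measures proportional to
\[
\prod_i\one_{|x_i|\le r_i}\ \exp\Big(-\frac12\sum_im_ix_i^2-\sum_{\{i,j\}}U(x_i-x_j)\Big).
\]
An odd function has mean zero under each of them. So \eqref{BL} gives
$\E F^2\le\sum_i\E[|\partial_iF|^2/m_i]$, and \eqref{crude} holds for odd $F$ with some
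constant $C_0$.

To remove the parity assumption, let $T_t$ be the semigroup associated with the form in
\eqref{crude}. With $a(x)=\la x\ra^{2-\gamma}$, it is the semigroup of
\[
dX_i=\big(a'(X_i)-a(X_i)\partial_iH(X)\big)dt+\sqrt{2a(X_i)}\,dB_i .
\]
There is no explosion, because the generator maps $\sum y_i^\gamma$ to
$\gamma(N-x\cdot\nabla H)\le\gamma N$. The $i$-th noise coefficient depends only on
$X_i$, and the $i$-th drift is nondecreasing in $X_j$ for $j\ne i$. For such systems the
comparison theorem \cite{GM} states that ordered data remain ordered. Hence $T_t$
preserves the class of functions that are nondecreasing in each variable. Moreover
$\partial_i\partial_jH\le0$ for $i\ne j$, so two bounded functions of this class have
nonnegative covariance, by the FKG inequality \cite{P}.

Given $F\in C_c^\infty$, take $S=K\sum_i\arctan x_i$ with $K$ so large that $S+F$ and
$S-F$ are nondecreasing. Then $\Cov(T_t(S+F),T_t(S-F))\ge0$. Since $T_tS$ is odd, we
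deduce
\[
\Var T_tF\le\Var T_tS\le e^{-2t/C_0}\Var S .
\]
The spectral measure of $F-\E F$ is therefore carried by $[1/C_0,\infty)$, which gives
\eqref{crude}.

\smallskip
\emph{Step 3. Part (2).} Let $E_R=\{y_k\le R+|k-o|\text{ for all }k\}$, and put
$m_k=c(2R+|k-o|)^{\gamma-2}$. By \eqref{hyp}, the function $V(x_k)-m_k|x_k|^2/2$ is
nondecreasing in $|x_k|$ on $\{y_k\le2R+|k-o|\}$. As in Step 2, $\mu(\,\cdot\mid E_{2R})$
is then a mixture of even measures supported on products of balls, to which \eqref{BL}
applies with $M=cQ+\diag m$. It also applies to their exponential tilts. So under each
of these measures, every coordinate $X$ of $x_j$ has Laplace transform at most
$\exp(\lambda^2(M^{-1})_{jj}/2)$.

Put $R_j=R+|j-o|$ and $\ell=R_j^{1-\gamma/2}\le R_j$. On $B(j,\ell)$ we have
$m_k\ge c\ell^{-2}$, so that $(M^{-1})_{jj}\le C\cR(\ell)$ by \eqref{local}. Therefore
\[
\mu(E_{2R}\setminus E_R)\le\sum_j\mu(y_j>R_j\mid E_{2R})\le C\sum_je^{-cI(R_j)} .
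\]
We apply this to $2^qR$ for $q\ge0$, and use
$2I(2^qR+r)\ge I(R)+(2^q+r)^\gamma$. With \eqref{growth}, this yields
\[
\mu(y_o>R)\le\mu(E_R^c)\le Ce^{-cI(R)}\sum_{q,j}e^{-c(2^q+|j-o|)^\gamma}\le Ce^{-cI(R)}.
\qedhere
\]
\end{proof}

\section{Lowering the weight in the Poincar\'e inequality}\label{S3}

We call a smooth function $b:[1,\infty)\to[1,\infty)$ \emph{admissible} if
\begin{equation}\label{adm}
|yb'(y)|\le2b(y)\qquad\text{and}\qquad\cR(y^{1-\gamma/2})\le y^\gamma b(y)
\qquad\text{for all }y\ge1 .
\end{equation}
This section is devoted to the following inequality, which is the core of the paper.

\begin{theo}\label{T31}
For every admissible $b$ and every locally Lipschitz $F\in L^2(\mu)$,
\[
\Var F\le C\sum_{i\in\Lambda}\E\big[b(y_i)|\nabla_iF|^2\big].
\]
The constant does not depend on $b$.
\end{theo}

For $\theta\ge1$ we define a weight, a form and an operator by
\[
\frac1{a_\theta(y)}=\frac1{y^{2-\gamma}}+\frac1{\theta b(y)},\qquad
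\cE_\theta(F)=\sum_i\E\big[a_\theta(y_i)|\nabla_iF|^2\big]=\E[F\cA_\theta F].
\]
We abbreviate $a_i=a_\theta(y_i)$. From the definition,
\begin{equation}\label{atheta}
a_\theta\le y^{2-\gamma},\qquad|ya_\theta'|\le2a_\theta,\qquad
0\le\frac{a_{2\theta}}{a_\theta}-1=\frac{a_{2\theta}}{2\theta b}
\le\min\Big(1,\frac{y^2}\theta\Big).
\end{equation}
We need two lemmas. The first one rests on an integration by parts of the kind used in
Lyapunov function methods \cite{BCG}. Its vector field contracts the configuration
around a given site, over a distance that adapts to the height of the droplet.

\begin{lem}[Local Hardy inequality]\label{L31}
For all $o\in\Lambda$, $\theta\ge1$ and $g$ in the domain of $\cE_\theta$,
\[
\E\big[\min(1,y_o^2/\theta)\,g^2\big]\le C\theta^{-\gamma/4}\big(\cE_\theta(g)+\E g^2\big).
\]
\end{lem}

\begin{proof}
For a small $\epsilon>0$ to be fixed in Step 1, define
\[
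\zeta(r,y)=\Big(1+\frac{\epsilon r}{y^{1-\gamma/2}}\Big)^{-(n+1)},\qquad
\zeta_j=\zeta(|j-o|,y_j),\qquad Z_j=\zeta_jx_j .
\]
We have
\begin{equation}\label{zeta}
0<\zeta\le1,\qquad0\le y\,\partial_y\zeta\le(n+1)\zeta,\qquad
|\partial_r\log\zeta|\le(n+1)\epsilon\,y^{\gamma/2-1}.
\end{equation}
We also introduce
\[
D=\sum_{\{j,k\}}(\zeta_j+\zeta_k)|x_j-x_k|^2+\sum_{j\in\Lambda}\zeta_jy_j^\gamma,
\qquad S=\sum_{j\in\Lambda}\frac{|Z_j|^2}{a_j}.
\]
Since $\zeta_o=1$, we have $D\ge y_o^\gamma\ge1$.

\smallskip
\emph{Step 1. We show that $\nabla^*Z\ge cD-C$.} Consider an edge $\{j,k\}$ with
$y_j\ge y_k$, and let $\tilde\zeta=\zeta(|j-o|,y_k)$. By \eqref{zeta}, for small
$\epsilon$,
\[
\tfrac12\zeta_k\le\tilde\zeta\le\zeta_j,\qquad
|\tilde\zeta-\zeta_k|\le C\epsilon\zeta_ky_k^{\gamma/2-1}.
\]
Hence
\begin{align*}
(Z_j-Z_k)\cdot(x_j-x_k)
&=\frac{\zeta_j+\tilde\zeta}2|x_j-x_k|^2+\frac{\zeta_j-\tilde\zeta}2\big(|x_j|^2-|x_k|^2\big)\\
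&\qquad+(\tilde\zeta-\zeta_k)\,x_k\cdot(x_j-x_k)\\
&\ge\frac{\zeta_j+\zeta_k}8|x_j-x_k|^2-C\epsilon^2\zeta_ky_k^\gamma\one_{k\in\Lambda}.
\end{align*}
In both cases (A) and (B) we have $\nabla U(x)=u(x)x$ with $c\le u\le C$. Also
$Z_j\cdot\nabla V(x_j)\ge c\zeta_j(y_j^\gamma-1)$ and $\dv_jZ_j\le(d+n+1)\zeta_j$. Degrees
are bounded, so we can fix $\epsilon$ small enough to get
\[
\nabla^*Z\ge2cD-C\sum_{j\in\Lambda}\zeta_j .
\]
There is a constant $y_*$ such that $C\zeta_j\le c\zeta_jy_j^\gamma$ when $y_j\ge y_*$.
The other sites contribute at most $C\sum_j\zeta(|j-o|,y_*)$, which is bounded by
\eqref{growth}. This proves the claim.

\smallskip
\emph{Step 2. We show that $S\le D+CD^2/\theta$.} The main point is the bound
\begin{equation}\label{point}
\zeta_jy_j^2\le C\,\cR(y_j^{1-\gamma/2})\,D,\qquad j\in\Lambda .
\end{equation}
It is clear if $y_j<2$. Otherwise, apply \eqref{local} with
\[
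\ell=y_j^{1-\gamma/2},\qquad\varphi_k=\big(y_j/2-|y_k-y_j|\big)_+ .
\]
This function vanishes on $\partial\Lambda$, and $|\varphi_k-\varphi_l|\le|x_k-x_l|$. If
$k\in B(j,\ell)$ and $\varphi_k\ne0$, then $y_k\asymp y_j$, hence $\zeta_k\ge c\zeta_j$
and $\ell^{-2}\varphi_k^2\le Cy_k^\gamma$. So the two sums in \eqref{local} add up to at
most $CD/\zeta_j$. As $\varphi_j=y_j/2$, we obtain \eqref{point}.

By \eqref{adm} and \eqref{point}, $\zeta_jy_j^{2-\gamma}\le Cb(y_j)D$. Therefore
\[
S\le\sum_j\zeta_jy_j^\gamma\Big(\zeta_j+\frac{\zeta_jy_j^{2-\gamma}}{\theta b(y_j)}\Big)
\le D\Big(1+\frac{CD}\theta\Big).
\]

\smallskip
\emph{Step 3. Conclusion.} Let $Y=Z/\sqrt{1+S}$. By \eqref{atheta} and \eqref{zeta}, the
quantity $\zeta_j^2|x_j|^2/a_j$ depends only on $|x_j|$ and is nondecreasing in it. So
$Z\cdot\nabla S\ge0$, and Steps 1 and 2 give
\[
\nabla^*Y=\frac{\nabla^*Z}{\sqrt{1+S}}+\frac{Z\cdot\nabla S}{2(1+S)^{3/2}}
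\ge\frac{cD}{\sqrt{2D+CD^2/\theta}}-C\ge c\min(y_o^{\gamma/2},\theta^{1/2})-C .
\]
On the other hand $\sum_j|Y_j|^2/a_j\le1$, so that for $g\in C_c^\infty$
\[
\E[g^2\nabla^*Y]=2\E[g\,Y\cdot\nabla g]\le\E g^2+\cE_\theta(g).
\]
The lemma follows, because
\[
\min(1,y^2/\theta)\le\min(1,y^2/\theta)^{\gamma/4}
\le\theta^{-\gamma/4}\min(y^{\gamma/2},\theta^{1/2}).\qedhere
\]
\end{proof}

\begin{lem}\label{L32}
For all $\theta\ge1$ and $F$ in the domain of $\cA_\theta$,
\[
\cE_{2\theta}(F)\le\cE_\theta(F)+C\theta^{-\gamma/4}\big(\|\cA_\theta F\|_2^2+\cE_\theta(F)\big).
\]
\end{lem}

\begin{proof}
Since $\cE_\theta\le\cE_{2\theta}\le2\cE_\theta$, we may assume $F\in C_c^\infty$. Let
$X_i=a_i\nabla_iF$, so that $\cA_\theta F=\nabla^*X$. Two integrations by parts give
Bochner's identity
\begin{equation}\label{bochner}
\E(\nabla^*X)^2=\E\big[\tr\big((\nabla X)^2\big)+\la X,\nabla^2H\,X\ra\big].
\end{equation}
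The Jacobian matrix $\nabla X$ is conjugate, through $\diag\sqrt{a_i}$, to $M+B$, where
\[
M_{ij}=\sqrt{a_ia_j}\,\nabla^2_{ij}F,\qquad B_{ij}=\delta_{ij}\nabla_iF\otimes\nabla_ia_i .
\]
The matrix $M$ is symmetric. With Hilbert-Schmidt norms, we thus have
$\tr((M+B)^2)\ge\frac12|M|^2-3|B|^2$. By \eqref{atheta}, $|\nabla_ia_i|^2\le4a_i$, so that
$\E|B|^2\le4\cE_\theta(F)$. Since $U$ is convex,
\[
\la X,\nabla^2H\,X\ra\ge-C\sum_iy_i^{\gamma-2}a_i^2|\nabla_iF|^2\ge-C\sum_ia_i|\nabla_iF|^2 .
\]
So \eqref{bochner} yields $\E|M|^2\le2\|\cA_\theta F\|_2^2+C\cE_\theta(F)$.

Now let $g_i=\sqrt{a_i}\,\nabla_iF$. Then $\sum_i\E|g_i|^2=\cE_\theta(F)$ and
\[
\sum_i\cE_\theta(g_i)=\E|M+\tfrac12B|^2\le C\big(\|\cA_\theta F\|_2^2+\cE_\theta(F)\big).
\]
By \eqref{atheta},
\[
\cE_{2\theta}(F)-\cE_\theta(F)\le\sum_i\E\big[\min(1,y_i^2/\theta)|g_i|^2\big].
\]
We apply Lemma \ref{L31} at the site $o=i$ to each component of $g_i$, and sum over $i$.
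\end{proof}

\begin{proof}[Proof of Theorem \ref{T31}]
Let $\lambda_\theta$ be the minimum of $1$ and the bottom of the spectrum of $\cA_\theta$
on functions of mean zero. We first claim that
\begin{equation}\label{step}
\lambda_{2\theta}\le(1+C\theta^{-\gamma/4})\lambda_\theta .
\end{equation}
This is trivial if $\lambda_\theta=1$. Otherwise, for $\eta\in(0,1)$ there is $F$ with
$\E F=0$ and $\E F^2=1$ whose spectral measure is carried by
$[\lambda_\theta,\lambda_\theta+\eta]$. Then $\|\cA_\theta F\|_2^2\le2\cE_\theta(F)$, and
Lemma \ref{L32} gives
\[
\lambda_{2\theta}\le\cE_{2\theta}(F)\le(1+C\theta^{-\gamma/4})(\lambda_\theta+\eta).
\]
Letting $\eta\to0$ proves \eqref{step}.

Next we claim that $\liminf_{\theta\to\infty}\lambda_\theta\ge c$, the graph being fixed.
Let $y_{\max}=\max_iy_i$ and $\chi=\min\{1,(2-y_{\max}/\sqrt\theta)_+\}$. On the support
of $\chi$ we have $y_i^{2-\gamma}\le5a_i$ for all $i$. Moreover
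$\sum_iy_i^{2-\gamma}|\nabla_i\chi|^2\le4\one_{y_{\max}\ge\sqrt\theta}$ almost everywhere.
Let $F$ be in the domain of $\cE_\theta$, with $\E F=0$. Applying \eqref{crude} to
$\chi F$ and then Lemma \ref{L31} at each site, we find
\begin{align*}
\E F^2&\le2\Var(\chi F)+2\E[(1-\chi)^2F^2]
\le C\cE_\theta(F)+C\E\big[F^2\one_{y_{\max}\ge\sqrt\theta}\big]\\
&\le C\cE_\theta(F)+CN\theta^{-\gamma/4}\big(\cE_\theta(F)+\E F^2\big).
\end{align*}
The factor $N\theta^{-\gamma/4}$ tends to $0$ as $\theta\to\infty$, which proves the claim.

Iterating \eqref{step} along $\theta=2^q$, we conclude that
\[
\lambda_1\ge c\prod_{q\ge0}(1+C2^{-q\gamma/4})^{-1}>0 .
\]
For $\theta=1$ we have $a_\theta\le b$, and the theorem is proved.
\end{proof}

\section{$L^2$ hypocoercivity and decay estimates uniform in the volume}\label{S4}

We now turn Theorem \ref{T31} into decay estimates for the kinetic equation.

\begin{theo}\label{T41}
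Let $b$ be admissible and $G(h)=0$.

(1) If $b$ is constant, then $\|P_th\|_2\le Ce^{-ct/b}\|h\|_2$ for all $t\ge0$.

(2) If $b$ is nondecreasing, then for all $t\ge0$ and $R\ge1$,
\begin{equation}\label{decay}
\|P_th\|_2^2\le Ce^{-ct/b(R)}\|h\|_2^2+Cb(1)e^{-cI(R)}\,\Sigma .
\end{equation}
Here $\Sigma=N\|h\|_4^2$ for $h\in L^4(G)$. If $h$ is a Lipschitz function of $k$
particles, one may take $\Sigma=k^2(1+t)^n\Lip(h)^2$ instead.
\end{theo}

The generator of $P_t$ is $\cL=\mathcal T+\mathcal S$, with
$\mathcal T=v\cdot\nabla_x-\nabla H\cdot\nabla_v$ antisymmetric and
$\mathcal S=\Delta_v-v\cdot\nabla_v$ symmetric in $L^2(G)$. For a smooth potential,
$C_c^\infty$ is a core for $\cL$ \cite[Sec.~5.2]{HN}. Let $\cA=\nabla^*\nabla$, and let
$M$ be the standard Gaussian density in $v$. To $h\in L^2(G)$ we attach
\[
\rho=\int hM\,dv,\qquad w=\int vhM\,dv,\qquad h^\perp=h-\rho,\qquad u=(1+\cA)^{-1}\rho,
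\]
and
\[
q^2=\la\rho,\cA u\ra=\|\nabla u\|_2^2+\|\cA u\|_2^2,\qquad
\mathcal H(h)=\|h\|_2^2-\epsilon\la w,\nabla u\ra .
\]
The next lemma is the computation of Dolbeault, Mouhot and Schmeiser \cite{DMS}. We keep
the quantity $q$ throughout, so that no Poincar\'e inequality is needed.

\begin{lem}\label{L41}
For a small constant $\epsilon>0$ we have $\mathcal H(h)\asymp\|h\|_2^2$. Along
$h_t=P_th$, with $h$ in the domain of $\cL$,
\[
\frac d{dt}\mathcal H(h_t)\le-c\big(\|h_t^\perp\|_2^2+q_t^2\big).
\]
\end{lem}

\begin{proof}
Bessel's inequality gives $\|w\|_2\le\|h^\perp\|_2$, and
$\|\nabla u\|_2\le q\le\|\rho\|_2$. This proves the equivalence. Both sides of the
differential inequality are continuous for the graph norm of $\cL$. So it suffices to
check it at $t=0$ for $h\in C_c^\infty$, and we denote derivatives at $t=0$ by a dot.

By the Gaussian Poincar\'e inequality, $2\la\cL h,h\ra\le-2\|h^\perp\|_2^2$. Next,
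$\dot\rho=-\nabla^*w$. For a smooth vector field $X(x)$,
\begin{align*}
\la\dot w,X\ra&=\la h,(\mathcal S-\mathcal T)(v\cdot X)\ra\\
&=\la\rho,\nabla^*X\ra-\la w,X\ra-\la h,(v\otimes v-\mathrm{Id}):\nabla X\ra .
\end{align*}
Taking $X=\nabla u$, we get
\[
\frac d{dt}\la w,\nabla u\ra=q^2-\la w,\nabla u\ra
-\la h^\perp,(v\otimes v-\mathrm{Id}):\nabla^2u\ra-\la w,\nabla(1+\cA)^{-1}\nabla^*w\ra .
\]
The operator $\nabla(1+\cA)^{-1}\nabla^*$ has norm at most $1$. Since $\nabla^2H\ge-C$,
identity \eqref{bochner} gives
\[
\|(v\otimes v-\mathrm{Id}):\nabla^2u\|_2^2=2\|\nabla^2u\|_2^2\le Cq^2 .
\]
Thus $\frac d{dt}\la w,\nabla u\ra\ge\frac12q^2-C\|h^\perp\|_2^2$, and we choose
$\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T41}]
\emph{Step 1.} Let $\rho_s$ and $q_s$ be attached to $P_sh$, and put
$F_s=e^{-\cA}\rho_s$. These functions $\rho_s,F_s$ have mean zero. For $\lambda\ge0$ we
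have $(1-e^{-\lambda})^2+\lambda e^{-2\lambda}\le C\lambda/(1+\lambda)$, so the spectral
theorem gives
\[
\|\rho_s-F_s\|_2^2+\|\nabla F_s\|_2^2\le Cq_s^2 .
\]
If $b$ is constant, Theorem \ref{T31} applied to $F_s$ yields $\|\rho_s\|_2^2\le Cbq_s^2$,
and (1) follows from Lemma \ref{L41}. If $b$ is nondecreasing, it yields
\[
\|\rho_s\|_2^2\le Cb(R)q_s^2+C\sum_i\|b(y_i)\one_{y_i>R}\|_2\,\|\nabla_iF_s\|_4^2 .
\]
By \eqref{adm}, $b(y)\le b(1)y^2$. So Theorem \ref{T21}(2) gives
$\|b(y_i)\one_{y_i>R}\|_2\le Cb(1)e^{-cI(R)}$. We claim that
\begin{equation}\label{Sigma}
\sum_i\|\nabla_iF_s\|_4^2\le C\Sigma,\qquad0\le s\le t .
\end{equation}
Granting this, Lemma \ref{L41} (extended to $h\in L^2(G)$ by density, in integral form)
shows that on $[0,t]$
\[
\frac d{ds}\mathcal H(P_sh)\le-\frac c{b(R)}\Big(\mathcal H(P_sh)-Cb(1)e^{-cI(R)}\Sigma\Big).
\]
Then \eqref{decay} follows from Gr\"onwall's lemma.

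\smallskip
\emph{Step 2. Proof of \eqref{Sigma}.} Under the bound $\nabla^2H\ge-C$, the reverse
local Poincar\'e inequality \cite[Thm.~4.7.2]{BGL} states that
$|\nabla e^{-\cA}\rho|^2\le Ce^{-\cA}(\rho^2)$. Hence
\begin{equation}\label{L4}
\|\nabla F_s\|_4\le C\|\rho_s\|_4\le C\|h\|_4 ,
\end{equation}
which gives \eqref{Sigma} with $\Sigma=N\|h\|_4^2$.

Suppose now that $h$ is Lipschitz and depends only on the particles in a set $\Delta$ of
size $k$. The moment bounds and $G(h)=0$ give $\|h\|_4\le C\sqrt k\Lip(h)$. We use the
standard finite speed of propagation argument (see for instance \cite{R}). Take two
solutions of \eqref{sde} with the same noise, and let $\delta_j$ be the size of their
difference at site $j$. The Hessians of $V$ and $U$ are bounded, so
$\dot\delta_j\le C\sum_{|l-j|\le1}\delta_l$. Thus $\sum_je^{-\dist(j,\Delta)}\delta_j$
grows at most by a factor $e^{Cs}$ in time $s$. The same is true for the diffusion
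generated by $-\cA$. It follows that
\[
|\nabla_iF_s|\le C\Lip(h)\,e^{Cs-\dist(i,\Delta)} .
\]
We use this bound when $\dist(i,\Delta)\ge2Ct$. We use \eqref{L4} at the other sites,
whose number is at most a constant times $k(1+t)^n$. This gives \eqref{Sigma} with
$\Sigma=k^2(1+t)^n\Lip(h)^2$.
\end{proof}

\section{Slow decay of large droplets}\label{S5}

In this section we prove the estimate behind all our lower bounds. For
$\xi\in\R^\Lambda\setminus\{0\}$, let
\[
S_\xi(x)=\sum_i\xi_ix_i^1,\qquad\cC(\xi)=1+Q(\xi)+\sum_i|\xi_i|^\gamma .
\]
One should think of $\cC(\xi)$ as the energy of a droplet of shape $\xi$.

\begin{theo}\label{T51}
There is a constant $c_1>0$ such that, for all $\xi$ and $0<t\le c_1|\xi|^2/\cC(\xi)$,
\[
\|P_tS_\xi\|_2\ge|\xi|^2e^{-C\cC(\xi)},\qquad\|P_t\sign S_\xi\|_2\ge e^{-C\cC(\xi)} .
\]
As a consequence, $\tau\ge c|\xi|^2/\cC(\xi)^2$.
\end{theo}

\begin{lem}\label{L51}
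The set $E=\{S_\xi\ge|\xi|^2/2\}$ satisfies $\mu(E)\ge e^{-C\cC(\xi)}$.
\end{lem}

\begin{proof}
Let $E_0=\{|S_\xi|\le|\xi|^2/2\}$. If $\mu(E_0)\le1/2$, then $\mu(E)\ge1/4$ by symmetry.
Assume now $\mu(E_0)>1/2$, and let $\hat\xi=(\xi_ie_1)_i$. By \eqref{hyp}, the function
$V$ is $\gamma$-H\"older on $\R^d$, and Taylor's formula for $U$ gives
\[
H(x+\hat\xi)\le H(x)+O(x)+C\cC(\xi),\qquad
O(x)=\sum_{\{i,j\}}(\xi_i-\xi_j)\,\partial_1U(x_i-x_j).
\]
The function $O$ is odd, the set $E_0$ is symmetric, and $E_0+\hat\xi\subset E$. Hence
$\mu(E)\ge e^{-C\cC(\xi)}\E[\one_{E_0}\cosh O]\ge\frac12e^{-C\cC(\xi)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T51}]
We use the forward-backward decomposition of Lyons and Zheng \cite{LZ}. Let
$(x(s),v(s))$ be the stationary solution of \eqref{sde}, with probability $\mathbf P$ and
expectation $\mathbf E$. The process $(x(t-s),-v(t-s))_{0\le s\le t}$ has the same law,
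so it solves \eqref{sde} with another Brownian motion $\hat B$. Subtracting the two
integrated equations for the velocity, we find
\[
x(t)-x(0)=\frac{B(t)-\hat B(t)}{\sqrt2}.
\]
By the Cauchy-Schwarz inequality, $X=S_\xi(x(t))-S_\xi(x(0))$ therefore satisfies
$\mathbf E\exp(X^2/(8t|\xi|^2))\le\sqrt2$. Jensen's inequality and Lemma \ref{L51} give,
for $c_1$ small enough,
\[
\mathbf E[X^2\mid x(0)\in E]\le8t|\xi|^2\log\frac{\sqrt2}{\mu(E)}
\le Ct|\xi|^2\cC(\xi)\le\frac{|\xi|^4}{16}.
\]
Given $x(0)\in E$, the variable $S_\xi(x(t))$ thus has mean at least $|\xi|^2/4$, and it
is positive with probability at least $3/4$. The two bounds now follow from
\[
\|P_th\|_2\ge\mu(E)^{1/2}\,\mathbf E[h(x(t))\mid x(0)\in E].
\]
Finally $\sign S_\xi$ has mean $0$ and norm $1$, so the semigroup property gives
$\|P_t\sign S_\xi\|_2\le2^{1-t/\tau}$. We take $t=c_1|\xi|^2/\cC(\xi)$ and obtain the
bound on $\tau$.
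\end{proof}

\section{Convergence for the lattice models}\label{S6}

We first record the size of the Green function on lattices. Let $r_1(\ell)=\ell$ and
$r_n(\ell)=\log(2\ell)$ for $n\ge2$.

\begin{lem}\label{L61}
Let $\ell\ge1$. On the torus, $\cR(\ell)\le\ell^2/N+Cr_n(\ell)$. On the box with fixed
boundary, $\cR(\ell)\le Cr_n(\ell)$, and $\cR(\ell)\asymp\min(\ell,L)$ if $n=1$.
\end{lem}

\begin{proof}
On the torus we expand in Fourier series. The constant mode contributes $\ell^2/N$, and
the other modes at most $C\int_{[-1,1]^n}(|p|^2+\ell^{-2})^{-1}dp\le Cr_n(\ell)$. The
Green function of the box is at most that of $\Z^n$, which is bounded by the same
integral. For $n=1$ we also have $\varphi_i^2\le LQ(\varphi)$, and a tent function of
width $\min(\ell,L)$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\eta=(1-\frac{3\gamma}2)_+$ if $n=1$, and $\eta=0$ if $n\ge2$. By Lemma \ref{L61},
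the nondecreasing weight
\begin{equation}\label{btorus}
b(y)=C\big(y^\eta+y^{2-2\gamma}/N\big)
\end{equation}
is admissible. Take $R=t^{1/(2-\gamma)}$. Then $I(R)\ge R^{2-\gamma}/b(R)=t/b(R)$ by
\eqref{adm}, and
\[
\frac t{b(R)}\asymp\min\big\{t^{1-\frac\eta{2-\gamma}},\,Nt^\sigma\big\}=\Phi_N(t).
\]
Part (1) follows from \eqref{decay}. The factor $(1+t)^n$ is absorbed because
$\Phi_N(t)\ge t^\sigma$.

For part (2), let $\ell=K\sqrt t$ with $K\ge1$, and put
\[
R=\ell^{2/(2-\gamma)},\qquad\xi_i=R\,(1-|i|/\ell)_+,\qquad\mathcal N=\min(\ell^n,N).
\]
Then $|\xi|^2\ge c\mathcal NR^2$ and $\sum_i\xi_i\le C\mathcal NR$. Since
$R^2\ell^{-2}=R^\gamma$, we also have $\cC(\xi)\le C\mathcal NR^\gamma$. Thus
$|\xi|^2/\cC(\xi)\ge cK^2t$, and Theorem \ref{T51} applies if $K$ is a large constant.
By translation invariance,
\[
c\mathcal NR^2e^{-C\mathcal NR^\gamma}\le\|P_tS_\xi\|_2\le C\mathcal NR\,\|P_tx_0^1\|_2 .
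\]
As $\mathcal NR^\gamma\asymp\min(t^{n/2},N)\,t^\sigma$, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We have $\Theta\ge\cR(1)\ge c$. If $\Theta<\infty$, the constant $b=\max(1,\Theta)$ is
admissible, and Theorem \ref{T41}(1) gives $\tau\le C\Theta$.

For the converse we may assume $\tau<\infty$. Theorem \ref{T51} with $\xi$ the indicator
of one site gives $\tau\ge c$. Fix $\ell\ge1$ and write $\cR=\cR(\ell)$. Let
$g=(Q+\ell^{-2})^{-1}\one_o$, with $o$ chosen so that $g_o=\cR$. Then $g\ge0$ and
$\sum_ig_i\le\ell^2$. Let $g^*_1\ge g^*_2\ge\cdots$ be the values of $g$ in decreasing
order, followed by zeros. We claim that $\delta_k=g_k^*-g_{2k}^*$ satisfies
\begin{equation}\label{levels}
\delta_k^{1-\sigma}\le C\tau k^\sigma .
\end{equation}
This is clear if $\delta_k\le1$. Otherwise let
$\varphi=\min\{1,(g-g^*_{2k})_+/\delta_k\}$. This function equals $1$ on at least $k$
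sites and is nonzero on at most $2k$ sites. It is a nondecreasing
$\delta_k^{-1}$-Lipschitz function of $g$, so that
\[
Q(\varphi)\le\delta_k^{-1}\la\varphi,Qg\ra\le\delta_k^{-1}\varphi_o\le\delta_k^{-1}.
\]
Take $\xi=R\varphi$ with $R^{2-\gamma}=k\delta_k$. Then $\cC(\xi)\le4kR^\gamma$ and
$|\xi|^2\ge kR^2=k^2\delta_kR^\gamma$. Theorem \ref{T51} gives
$\tau\ge c\delta_kR^{-\gamma}=c\delta_k(k\delta_k)^{-\sigma}$, which is \eqref{levels}.

Let $K$ be the smallest power of $2$ with $K\ge2\ell^2/\cR$. Then
$2\le K\le4\ell^2/\cR$ and $g_K^*\le\ell^2/K\le\cR/2$. Summing over
$k=1,2,4,\dots,K/2$, we get
\[
\cR/2\le g_1^*-g_K^*\le C(\tau K^\sigma)^{1/(1-\sigma)} .
\]
Hence $\cR\le C\tau\ell^{2\sigma}$, and so $\Theta\le C\tau$. The statement on boxes
follows from Lemma \ref{L61}, since $1-2\sigma=\frac{2-3\gamma}{2-\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1. The infinite system.} Let $\mathbb X$ be the Banach space of
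configurations on $\Z^n$ with norm $\sum_ie^{-|i|}(|x_i|+|v_i|)$. The drift in
\eqref{sde} is Lipschitz on $\mathbb X$, and the noise has continuous paths in
$\mathbb X$. So \eqref{sde} has a unique solution, which on bounded time intervals is a
Lipschitz function of the initial datum and of the path of the noise. This defines $P_t$.

We view the steady state $G_L$ of the torus as a measure on $L$-periodic configurations.
By Theorem \ref{T21}(2), the fourth moment of $\sum_ie^{-|i|/2}(|x_i|+|v_i|)$ under $G_L$
is bounded in $L$. This function has compact sublevel sets in $\mathbb X$, so the family
$(G_L)$ is tight. Let $G_L\to G$ along a subsequence.

The dynamics on the torus, with semigroup $P_t^L$, is \eqref{sde} with periodic data and
periodic noise. We couple this noise with the noise of the infinite system so that the
two agree on a period centred at the origin. Their difference then tends to $0$ in
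$L^1(C([0,t];\mathbb X))$. So if $h$ is a Lipschitz function of finitely many particles,
$P_t^Lh-P_th\to0$ uniformly on periodic configurations. Since $P_th$ is Lipschitz on
$\mathbb X$, the moment bound gives $G(P_th)=G(h)$ and
\begin{equation}\label{limit}
\|P^L_th-G_L(h)\|_{L^2(G_L)}\longrightarrow\|P_th-G(h)\|_{L^2(G)} .
\end{equation}
In particular $G$ is invariant, and $P_t$ is a contraction on $L^2(G)$.

\smallskip
\emph{Step 2. Passing to the limit.} Part (2) follows from Theorem \ref{T2} and
\eqref{limit}. In part (1) the weight \eqref{btorus} has $\eta=0$. For a Lipschitz
function $h$ of $k$ particles, we apply \eqref{decay} to $h-G_L(h)$ and let $L\to\infty$
with $R$ and $t$ fixed. Since $b(R)\to C$ and $I(R)\ge R^\gamma$, we obtain
\[
\|P_th-G(h)\|_2^2\le Ce^{-ct}\|h\|_2^2+Ce^{-cR^\gamma}k^2(1+t)^n\Lip(h)^2 .
\]
We now let $R\to\infty$. Such functions $h$ are dense in $L^2(G)$, and the proof is
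complete.
\end{proof}

\end{document}
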